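\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tol}{Tol}
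\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ev}{ev}

\title{Analytic fibrations by pencils for maximal representations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every maximal representation of a closed surface group into $\Sp(2n,\R)$ admits an equivariant real analytic fitting immersion into the space of maximal pencils of quadrics. This answers a question of Davalo, who had obtained continuous fibrations. Conversely, any equivariant continuous family of maximal pencils whose fibers are locally disjoint in the symmetric space forces the representation to be maximal, so no fitting flow has to be assumed. Both statements hold for every simple Hermitian Lie group of tube type. Without any group action, we attach a natural $C^1$ fibration of the symmetric space, with symplectic fibers, to every continuous maximal curve in the Shilov boundary.
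\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed orientable surface of genus at least $2$, with fundamental group $\Gamma$. This paper is about recognizing the maximal representations of $\Gamma$ from the way the symmetric space fibers over $\widetilde S$. We first describe the model case of $\SL(2,\R)$.

\subsection{The hyperbolic plane.}

By a theorem of Goldman \cite{Gol88}, a representation $\Gamma\to\SL(2,\R)$ has extremal Euler number exactly when there is an equivariant local homeomorphism $\widetilde S\to\HH$. Nothing else has to be assumed about this map, and when it exists it can be replaced by an analytic diffeomorphism. We will obtain a statement with these two features in higher rank. A point of the Klein model of $\HH$ is cut out by two linear equations, and this is the description that generalizes.

\subsection{Fibrations by pencils of quadrics.}

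The following framework is due to Davalo \cite{Dav24}. Let $V=\R^{2n}$ be symplectic and let $\cQ=S^2V^*$. The convex set $\PP(S^2V^{\geq0})$ of semi-positive tensors contains the symmetric space $\X$ of $\Sp(2n,\R)$ in its interior, and it contains $\PP(V)$ as its set of extreme points. A \emph{pencil} is a plane $P\subset\cQ$. Its \emph{fiber} $\Pi(P)$ is the part of $\PP(S^2V^{\geq0})$ on which $P$ vanishes, and its \emph{base} is $\Pi(P)\cap\PP(V)$. Among the pencils whose non-zero elements are each positive on some Lagrangian, a homotopical condition singles out the open set $\Gr_2^{\max}(\cQ)$ of \emph{maximal pencils}, see Definition \ref{defn:maximal}.

Let $u$ be a continuous map from a surface to the space of pencils, and let $\cO\subset\PP(S^2V^{\geq0})$. We say that $u$ has \emph{locally disjoint fibers in $\cO$} if every point has a neighborhood over which the sets $\Pi(u(x))\cap\cO$ are pairwise disjoint. When $\cO$ is the whole convex set, $u$ is called \emph{locally fitting}. A \emph{fitting immersion} is a map for which this holds to first order, see Definition \ref{defn:fitting}. A \emph{fitting flow} is a flow on the bundle of rays of the planes $u(x)$ along which suitable representatives increase strictly as quadratic forms.

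Davalo proves that a representation is maximal for some orientation of $S$ if and only if it has an equivariant continuous map to $\Gr_2^{\max}(\cQ)$ equipped with an equivariant fitting flow \cite[Theorem 6.5]{Dav24}. Such maps are locally fitting. He asks whether every maximal representation has an equivariant fitting immersion \cite[Question 6.6]{Dav24}. He settles the case $n=2$ by means of the maximal surfaces of Collier--Tholozan--Toulisse \cite{CTT19}, who had described the maximal representations into $\SO_o(2,m)$ by fibered photon structures.

For $n\geq3$, smooth fibrations by bases of pencils were known for representations close to being Fuchsian \cite{ADL,Dav23}. By deformation, these works and \cite{AMTW} give the topology of the quotients of the Guichard--Wienhard domains \cite{GW12} over whole components, but the projective shape of the fibers is lost along the way.

\subsection{The characterization.}

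Our main result answers Davalo's question and strengthens both directions of his theorem.

\begin{thm}\label{thm:Sp}
For a representation $\rho:\Gamma\to\Sp(2n,\R)$, the following are equivalent:
\begin{itemize}
\item[(i)] $\rho$ is maximal for some orientation of $S$;
\item[(ii)] there is a $\rho$-equivariant real analytic fitting immersion $\widetilde S\to\Gr_2^{\max}(\cQ)$;
\item[(iii)] there is a $\rho$-equivariant continuous map $\widetilde S\to\Gr_2^{\max}(\cQ)$ with locally disjoint fibers in $\X$.
\end{itemize}
If $n\geq3$ they are also equivalent to:
\begin{itemize}
\item[(iv)] there is a $\rho$-equivariant continuous map $\widetilde S\to\Gr_2^{\max}(\cQ)$ with locally disjoint fibers in $\PP(V)$.
\end{itemize}
\end{thm}

In (ii) one can prescribe the geodesic flow of any hyperbolic metric on $S$ as a fitting flow. Conditions (iii) and (iv) involve neither a flow nor the ambient convex set. Condition (iv) says that $\rho$ is the holonomy of a contact projective structure on a bundle over $S$ whose fibers develop onto the bases of a continuous family of maximal pencils.

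\subsection{Groups of tube type and maximal curves.}

The space $\cQ$ is the Lie algebra of $\Sp(2n,\R)$, and the semi-positive quadrics form an invariant convex cone in it. Let now $G$ be any connected simple Lie group with finite center that is Hermitian of tube type. Its Lie algebra $\g$ is one of $\mathfrak{sp}(2n,\R)$, $\mathfrak{su}(n,n)$, $\mathfrak{so}^*(4n)$, $\mathfrak{so}(2,n)$, $\mathfrak e_{7(-25)}$, and it contains a similar cone $C$. The definitions above make sense for planes in $\g$, with the Shilov boundary $\cL$ in place of the space of Lagrangians and the dual cone $C^*$ in place of $S^2V^{\geq0}$.

\begin{thm}\label{thm:tube}
Conditions \textup{(i)}, \textup{(ii)} and \textup{(iii)}, with $\Gr_2^{\max}(\g)$ as target, are equivalent for every representation $\rho:\Gamma\to G$.
\end{thm}

Tube type is the natural range here, since a maximal representation into any Hermitian group preserves a subdomain of tube type \cite{BIW10}.

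The existence part comes from a statement about curves. Each $p\in\cL$ determines a face $\cF_p$ in the boundary of $C^*$; for a Lagrangian $\ell$ it is $S^2\ell^{\geq0}$. Given a continuous curve $\xi:\partial\HH\to\cL$ we set
$$\cD_\xi=\PP(C^*)\setminus\bigcup_{\zeta\in\partial\HH}\PP(\cF_{\xi(\zeta)}).$$
This set contains the symmetric space $\X$ of $G$. For the boundary curve of a maximal representation into $\Sp(2n,\R)$, its intersection with $\PP(V)$ is the Guichard--Wienhard domain $\Omega$.

\begin{thm}\label{thm:curve}
To every maximal curve $\xi:\partial\HH\to\cL$ one can associate a $C^1$ fitting immersion $u_\xi:\HH\to\Gr_2^{\max}(\g)$, equivariantly for $\mathrm{Isom}^+(\HH)\times G$. Its fibers are the fibers of a trivial bundle $\cD_\xi\to\HH$, and they meet $\X$ in symplectic submanifolds.
\end{thm}

For $\SL(2,\R)$ this assigns a diffeomorphism of the disk to a circle homeomorphism in a conformally natural way, as does the Douady--Earle construction \cite{DE86}.

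For the boundary curve of a maximal representation into $\Sp(2n,\R)$, the map $u_\xi$ is the average of quadrics introduced by Davalo in \cite[Proposition 6.13]{Dav24}. What is new is that this average is $C^1$ although $\xi$ need not be, and that its derivative is strictly positive although that of $\xi$ may be degenerate. The first point uses the rectifiability of $\xi$, observed in \cite{BILW05}. The second uses the invariance of the cone $C$. For closed surfaces an approximation then gives analytic fibrations.

\begin{cor}\label{cor:bundles}
If $\rho:\Gamma\to G$ is maximal, then $\X/\rho(\Gamma)$ is a real analytic fiber bundle over $S$ with contractible symplectic fibers cut out by maximal pencils. For $G=\Sp(2n,\R)$, $n\geq2$, the bases of the same pencils make $\Omega/\rho(\Gamma)$ a real analytic fiber bundle over $S$.
\end{cor}

The fitting flow is not needed to identify the fibered domain either. With a fitting flow, the corresponding statement is \cite[Proposition 5.5]{Dav24}.

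\begin{thm}\label{thm:global}
Let $u:\widetilde S\to\Gr_2^{\max}(\g)$ be continuous, locally fitting and equivariant for $\rho:\Gamma\to G$. Then the fibers of $u$ are pairwise disjoint and their union is $\cD_\xi$, where $\xi$ is the boundary curve of the maximal representation $\rho$.
\end{thm}

Two points are left open. For $n=2$ the pencils in (ii) can be taken in a single $\Sp(4,\R)$-orbit \cite[Appendix B]{Dav24}, and we do not know whether this is possible for $n\geq3$. Under the sole hypothesis (iv) we determine the holonomy, but we do not show that the developing map is injective.

\subsection{Organization of the paper}

Section \ref{sec:cone} sets up groups of tube type and the cone $C$. Section \ref{sec:pencils} is about individual pencils. In Section \ref{sec:construction} we construct fitting immersions and prove Theorem \ref{thm:curve} and Corollary \ref{cor:bundles}. In Section \ref{sec:converse} we compute the Toledo invariant of a fibration and prove Theorems \ref{thm:Sp}, \ref{thm:tube} and \ref{thm:global}.

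\section{Maximal representations and an invariant cone.}\label{sec:cone}

\subsection{Groups of tube type.}

We use the following standard description, see \cite[Chapters III and X]{FK94} and \cite{CO01}. There is a simple Euclidean Jordan algebra $A$, with unit $e$, open symmetric cone $A^+$ and quadratic representation $z\mapsto Q_z$, that sits in $\cL$ as a dense open subset. The Lie algebra $\g$ consists of the vector fields on $\cL$ given on $A$ by
$$(a,T,b):\ z\longmapsto a+Tz+Q_zb,$$
where $a,b\in A$ and $T$ is an infinitesimal linear automorphism of $A^+$. The adjoint action is the push-forward of vector fields. Moreover:

\begin{itemize}
\item[(F1)] $G$ is transitive on pairs of transverse points. The set $A$ consists of the points transverse to a point $\infty$. The stabilizer of $\infty$ acts on $A$ by affine maps whose linear parts preserve $A^+$. Thus the points transverse to any $p\in\cL$ form an affine space $A_p$.
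\item[(F2)] The constant cone field $A^+$ on $A$ extends to a $G$-invariant field of open cones $T^+\cL$. We call $X\in\g$ \emph{positive at $p$} if $X(p)\in T_p^+\cL$, and \emph{negative at $p$} if $-X$ is positive at $p$.
\item[(F3)] The map $z\mapsto-z^{-1}$ is induced by an element of $G$. It exchanges $0$ and $\infty$ and sends $(a,T,b)$ to $(b,-T^*,a)$. So $(a,T,b)$ is positive at $\infty$ exactly when $b\in A^+$.
\item[(F4)] For $b\in A^+$, the quadratic map $z\mapsto Q_zb$ takes values in $\overline{A^+}$, and $\langle Q_zb,e\rangle=\langle b,z^2\rangle$ is positive definite in $z$.
\item[(F5)] $Z=(e,0,e)$ spans the center of the Lie algebra of a maximal compact subgroup $K$. The group $K$ is transitive on $\cL$. The stabilizer $K_0$ of $0$ in $K$ preserves a real form of the complex tangent space of $\X=G/K$ at the base point.
\end{itemize}

A triple in $\cL$ is \emph{maximal} if it lies in the $G$-orbit of $(0,e,\infty)$. This property is invariant under cyclic permutations, and $(a,b,\infty)$ is maximal exactly when $b-a\in A^+$. A \emph{maximal curve} is a continuous map from an oriented circle to $\cL$ that sends positively oriented triples to maximal triples. An example is $c_0(t)=te$, for $t\in\R\cup\{\infty\}$.

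The Toledo invariant $\Tol(\rho)$ of $\rho:\Gamma\to G$ is the integral over $S$ of the pullback of the K\"ahler form by an equivariant map $\widetilde S\to\X$. The representation is \emph{maximal} if $\Tol(\rho)$ attains the Milnor--Wood bound. This depends only on $\Ad\circ\rho$, and maximal representations into the adjoint group exist. We need the following result, in which the sign of the K\"ahler form is chosen to match $A^+$.

\begin{thm}[{\cite[Theorem 8]{BIW10}, \cite{BILW05}; see also \cite[Section 5]{GW18}}]\label{thm:BIW}
Fix an orientation and a hyperbolic metric on the closed surface $S$, so that $\widetilde S=\HH$. Every maximal representation $\rho:\Gamma\to G$ has a $\rho$-equivariant maximal curve $\xi:\partial\HH\to\cL$.
\end{thm}

\subsection{The invariant cone.}

Let $C\subset\g$ be the smallest closed convex $G$-invariant cone that contains $(a,0,0)$ for all $a\in A^+$; such cones were studied by Vinberg \cite{Vin80}. We write $X>0$ when $X$ lies in the interior of $C$. This is equivalent to $s(X)>0$ for all non-zero $s$ in the dual cone $C^*\subset\g^*$.

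The vector fields in $C$ take their values in the closure of $T^+\cL$. Hence $C$ contains no line, and $C^*$ contains
$$\cF_p=\{X\mapsto\lambda(X(p))\mid\lambda\in T_p^*\cL,\ \lambda\geq0\text{ on }T_p^+\cL\}.$$
The elements of $\cF_\infty$ vanish on $(e,0,0)\in C$, so every $\cF_p$ lies in the boundary of $C^*$.

\begin{lem}\label{lem:cone}
Let $s\in C^*$.
\begin{enumerate}
\item If $a,b\in A^+$ then $(a,0,b)>0$.
\item If $X\in C$ and $s(X)=0$, then $s$ vanishes on $[\g,X]$.
\item If $s\notin\cF_\infty$ then $s(e,0,0)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The span of $C$ is a non-zero ideal, so $C$ has an interior point. Its average over $K$ is an interior point fixed by $K$, hence a positive multiple of $Z$. For small $\epsilon>0$ we have $(a,0,b)-\epsilon Z\in C$ by (F3). This gives (1).

For (2), let $Y\in\g$. The function $t\mapsto s(\Ad_{\exp tY}X)$ is non-negative and vanishes at $0$, so its derivative at $0$ is zero.

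For (3), suppose that $s(e,0,0)=0$. Since $s(a,0,0)\geq0$ on the open cone $A^+$, the form $s$ vanishes on all constant fields. By (2) it also vanishes on their brackets with the fields $(0,0,b)$. These brackets span all the $(0,T,0)$, because $\g$ is simple. So $s(a,T,b)$ depends only on $b$, and it is non-negative for $b\in A^+$. Thus $s\in\cF_\infty$.
\end{proof}

Averaging also gives a $K$-invariant point $s_0$ in the interior of $C^*$. We identify $\X$ with the coadjoint orbit of $s_0$, and with its image in $\PP(C^*)$. The Kirillov form of this orbit is a multiple of the K\"ahler form. For this form the Poisson bracket of the functions $s\mapsto s(X)$ and $s\mapsto s(Y)$ is $s\mapsto s([X,Y])$.

\subsection{Pairs of transverse points.}

Let $h_0=(0,\mathrm{Id},0)$ be the generator of the dilations of $A$. It satisfies
\begin{equation}\label{eq:grading}
[h_0,(a,T,b)]=(a,0,-b).
\end{equation}
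By (F1) there is a unique smooth equivariant map $h$ from transverse pairs to $\g$ with $h(0,\infty)=h_0$. By (F3) we have $h(p',p)=-h(p,p')$. Since $h_0(e)=e$, the field $h(p,p')$ is positive at $m$ whenever $(p,m,p')$ is maximal. Translating by $a\in A$ gives
\begin{equation}\label{eq:translation}
h(a,\infty)=h_0-(a,0,0).
\end{equation}
In particular the derivative of $h$ in its first variable satisfies
\begin{equation}\label{eq:monotone}
-\partial_1h(p,p')\,v\in C\qquad\text{for all }v\in\overline{T_p^+\cL}.
\end{equation}

\begin{rem}\label{rem:dictionary}
For $\Sp(2n,\R)$, the algebra $A$ consists of the symmetric matrices, $Q_zb=zbz$, and $z$ stands for the Lagrangian $\{(x,zx)\}$. A quadric $q$ corresponds to the vector field $\ell\mapsto q|_\ell\in S^2\ell^*=T_\ell\cL$. Then $C$ is the cone of semi-positive quadrics, $C^*=S^2V^{\geq0}$ and $\cF_\ell=S^2\ell^{\geq0}$. The element $h(\ell,\ell')$ is the quadric $v+v'\mapsto\omega(v,v')$ on $\ell\oplus\ell'$ used in \cite{Dav24}.
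\end{rem}

\section{Regular and maximal pencils.}\label{sec:pencils}

In this section we carry the notions of \cite{Dav24} over to $\g$, and we show that points can be chosen continuously in the fibers. A \emph{pencil} is a plane $P\subset\g$. We denote by $P^\circ\subset\g^*$ its annihilator, by $\Pi(P)=\PP(P^\circ\cap C^*)$ its fiber, and by $\Sph P$ its circle of rays.

\subsection{The boundary loop.}

An element of $\g$ is \emph{regular} if it is positive at some point of $\cL$ and negative at another one. A pencil is \emph{regular} if its non-zero elements are regular. In that case $P\cap C=\{0\}$. The next lemma extends \cite[Lemma 6.2 and Proposition 6.3]{Dav24}.

\begin{lem}\label{lem:selection}
If $q\in\g$ is negative at $p$, the set $U(q)$ of points where $q$ is positive is a bounded convex subset of $A_p$.

Consequently, let $(q_y)$ be a continuous family of regular elements over a compact manifold, or more generally a continuous regular section of the $\g$-bundle associated with a flat $G$-bundle. Then there is a continuous choice of points $p_y\in U(q_y)$, and it is unique up to homotopy.
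\end{lem}

\begin{proof}
Take $p=\infty$, so that $q=(a,T,-b)$ with $b\in A^+$. For $t\in[0,1]$ and $z,z'\in A$,
$$q(tz+(1-t)z')=tq(z)+(1-t)q(z')+t(1-t)Q_{z-z'}b .$$
By (F4), $U(q)\cap A$ is convex. Its points satisfy $\langle b,z^2\rangle<\langle a+Tz,e\rangle$, so it is bounded, locally uniformly in $q$. As $U(q)$ is open and $A$ is dense, it follows that $U(q)\subset A$.

Now cover the base by finitely many open sets that carry continuous choices $p_i^\pm\in U(\pm q)$, and take a subordinate partition of unity $(\chi_i)$. On the set where $\chi_1+\dots+\chi_i>0$ define inductively
$$p^{(i)}=(1-t_i)\,p^{(i-1)}+t_i\,p_i^+,\qquad t_i=\frac{\chi_i}{\chi_1+\dots+\chi_i}.$$
Here the combination is taken in $A_{p_i^-}$, and a term with coefficient zero is omitted. By the first part $p^{(i)}$ is continuous and lies in $U(q)$. The last step gives a global choice. Two choices are joined by segments in $A_{p^-}$, where $p^-$ is a global choice for $-q$.
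\end{proof}

A regular pencil $P$ therefore has a \emph{boundary loop} $\Sph P\to\cL$, sending $[q]$ to a point of $U(q)$. Its free homotopy class is well defined and locally constant in $P$.

\begin{defn}\label{defn:maximal}
A regular pencil is \emph{maximal} if, for one of its orientations, its boundary loop is freely homotopic to $c_0$. We write $\Gr_2^{\max}(\g)$ for the set of maximal pencils.
\end{defn}

Every maximal curve is freely homotopic to $c_0$. Indeed, since $G$ is connected, we may assume that it passes through $0,e,\infty$ in this order. Each of the three arcs then lies in the affine chart of the remaining point, and so does the corresponding arc of $c_0$. For $\Sp(2n,\R)$ the class of $c_0$ is $n$ times a generator of $\pi_1(\cL)$, so Definition \ref{defn:maximal} agrees with that of \cite{Dav24}.

\begin{defn}\label{defn:fitting}
A $C^1$ map $u$ from a surface to $\Gr_2^{\max}(\g)$ is a \emph{fitting immersion} if, for every non-zero tangent vector $w$ at a point $x$, the image of $\mathrm du(w):u(x)\to\g/u(x)$ contains the class of some $X>0$.
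\end{defn}

Such a map is an immersion because $u(x)\cap C=\{0\}$. It is also locally fitting. Otherwise there would be distinct points $x_k,y_k$ tending to some $x$, and points $[s_k]\in\Pi(u(x_k))\cap\Pi(u(y_k))$. In the limit we would get $[s]\in\Pi(u(x))$ and $w\neq0$ with $s\circ\mathrm du(w)=0$, which the definition excludes.

\subsection{Intersection with the symmetric space.}

For $\Sp(2n,\R)$, transversality of the fibers to $\X$ is \cite[Lemma 7.4]{Dav24}. We need a uniform version.

\begin{lem}\label{lem:retraction}
For a regular pencil $P$, the restriction map $\mu_P:\X\to P^*$ is a submersion. There is a continuous $G$-equivariant map $(P,s)\mapsto r(P,s)\in\X\cap P^\circ$, defined for all regular pencils $P$ and all $s\in\X$.
\end{lem}

\begin{proof}
For $X\in\g$ and $s\in\X$, let $|X|_s$ be the length at $s$ of the Killing field of $X$. As $s_0$ is interior to $C^*$, there is $c>0$ such that $|X|_s\leq c\,s(X)$ for $X\in C$ and $s=s_0$. By invariance this holds for all $s\in\X$.

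Let $q$ be regular. By Lemma \ref{lem:selection} and (F1) we may assume that $q=(a,T,-b)$ with $a,b\in A^+$. Then $[h_0,q]>0$ by \eqref{eq:grading} and Lemma \ref{lem:cone}. So there is $M>0$ such that $M[h_0,q']\pm h_0\in C$ for all $q'$ near $q$. Writing $h_0$ as half the difference of these two elements gives
$$|h_0|_s\leq cM\,s([h_0,q']).$$
The derivative of $s\mapsto s(q')$ along the Killing field of $h_0$ is $-s([h_0,q'])\neq0$. Hence the gradient of this function has norm at least $1/(cM)$ on all of $\X$.

By compactness of $\Sph P$, the map $\mu_P$ is a submersion whose differential has a uniformly bounded inverse on the orthogonal complement of its kernel. Since $\X$ is complete, every segment in $P^*$ lifts to a path orthogonal to the level sets. Let $r(P,s)$ be the endpoint of the lift, starting at $s$, of the segment from $\mu_P(s)$ to $0$. This point depends equivariantly and continuously on $(P,s)$.
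\end{proof}

\section{Construction of fitting immersions.}\label{sec:construction}

We fix a maximal curve $\xi:\partial\HH\to\cL$. For a unit vector $w\in T^1\HH$ we write $w_t$ for its image under the geodesic flow, $w^+$ for its forward endpoint and $Jw$ for its rotation by $\pi/2$. Our pencils will be the images of a $1$-form.

\begin{defn}\label{defn:adapted}
A $\g$-valued $1$-form $\alpha$ of class $C^1$ on $\HH$ is \emph{adapted} to $\xi$ if for every $w\in T^1\HH$:
\begin{itemize}
\item[(a)] $\alpha(w)$ is negative at $\xi(w^+)$;
\item[(b)] $\dot\alpha(w):=\frac{\mathrm d}{\mathrm dt}\big|_{t=0}\alpha(w_t)>0$;
\item[(c)] $[\alpha(Jw),\alpha(w)]>0$;
\item[(d)] $s(\alpha(w_t))\to+\infty$ as $t\to+\infty$, for every $s\in C^*\setminus\cF_{\xi(w^+)}$.
\end{itemize}
\end{defn}

\subsection{The averaged form.}

Use the disk model, and identify $T^1\HH$ with $\mathrm{PSU}(1,1)$ so that the identity is the vector at the origin pointing to $1$. Set
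$$\xi_w(\theta)=\xi(w\cdot e^{i\theta}),\qquad F_w(\theta)=h\big(\xi_w(\theta),\xi_w(\theta+\pi)\big),$$
so that $F_w(\theta+\pi)=-F_w(\theta)$. Following \cite[Proposition 6.13]{Dav24}, define
$$\alpha_\xi(w)=\int_0^{2\pi}\sin\theta\,F_w(\theta)\,\mathrm d\theta .$$
Rotating $w$ by an angle $\varphi$ amounts to replacing $\sin\theta$ by $\sin(\theta-\varphi)$. Thus $\alpha_\xi$ extends linearly to each tangent plane and is a $1$-form. The assignment $\xi\mapsto\alpha_\xi$ is equivariant for $\mathrm{Isom}^+(\HH)\times G$.

\begin{prop}\label{prop:adapted}
The form $\alpha_\xi$ is of class $C^1$ and is adapted to $\xi$.
\end{prop}

We begin with the derivative. In a chart where a point of the curve is $\infty$, the increments of $\xi$ lie in $A^+$. On this cone the norm is bounded by a multiple of the linear form $\langle\cdot,e\rangle$. Hence $\xi$ has bounded variation. In such charts its derivative $\mathrm d\xi$ is a measure with values in $\overline{A^+}$, and this measure has no atoms because $\xi$ is continuous. By \eqref{eq:monotone},
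$$\mathrm d\beta_w(\theta)=-\partial_1h\big(\xi_w(\theta),\xi_w(\theta+\pi)\big)\,\mathrm d\xi_w(\theta)$$
is a finite measure on the circle, without atoms and with values in $C$. The chain rule for continuous curves of bounded variation and the antisymmetry of $h$ give
\begin{equation}\label{eq:dF}
\mathrm dF_w(\theta)=-\mathrm d\beta_w(\theta)+\mathrm d\beta_w(\theta+\pi).
\end{equation}

\begin{lem}\label{lem:C1}
The map $\alpha_\xi$ is $C^1$ on $\mathrm{PSU}(1,1)$. If $Y\in\mathfrak{su}(1,1)$ induces the vector field $y(\theta)\partial_\theta$ on the circle, then
\begin{equation}\label{eq:derivative}
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\alpha_\xi(w\exp tY)=-2\int_0^{2\pi}y(\theta)\sin\theta\,\mathrm d\beta_w(\theta).
\end{equation}
\end{lem}

\begin{proof}
Embed $\cL$ in a Euclidean space. Using the nearest point projection in both variables, extend $h$ to a smooth antisymmetric map on a neighborhood of the set of transverse pairs. Mollifying $\xi$ yields smooth curves $\xi^k$ of bounded length that converge uniformly to $\xi$. In particular $\mathrm d\xi^k\to\mathrm d\xi$ weakly.

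Let $w$ range over a relatively compact open set. For large $k$ the formulas above, applied to $\xi^k$, define smooth objects $F^k$, $\alpha^k$ and $\mathrm d\beta^k_w=b_w^k\,\mathrm d\theta$, and $\alpha^k\to\alpha_\xi$ uniformly. By the chain rule,
$$\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}F^k_{w\exp tY}(\theta)=-y(\theta)\,b^k_w(\theta)+y(\theta+\pi)\,b_w^k(\theta+\pi).$$
Integrating against $\sin\theta$ proves \eqref{eq:derivative} for $\xi^k$.

After the change of variable $\zeta=w\cdot e^{i\theta}$, the right-hand side of \eqref{eq:derivative} for $\xi^k$ takes the form $\int\kappa^k(w,\zeta)\,\mathrm d\xi^k(\zeta)$. The kernels $\kappa^k$ involve $\xi^k$ but not its derivative, so they converge uniformly to the corresponding continuous kernel $\kappa$ for $\xi$. The functions $\kappa(w,\cdot)$ form a relatively compact family for the uniform norm, and the measures $\mathrm d\xi^k$ are bounded and converge weakly. Hence the integrals converge to $\int\kappa(w,\zeta)\,\mathrm d\xi(\zeta)$ uniformly in $w$. So all first derivatives of $\alpha^k$ converge uniformly, and the lemma follows.
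\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adapted}]
We write $\alpha=\alpha_\xi$, fix $w$, and drop the index $w$ from $F$ and $\beta$. Note that $\alpha(w)=2\int_0^\pi\sin\theta\,F(\theta)\,\mathrm d\theta$.

\medskip
(a) For $0<\theta<\pi$ the triple $(\xi_w(\theta+\pi),\xi_w(0),\xi_w(\theta))$ is maximal. So $F(\theta)$ is negative at $\xi_w(0)=\xi(w^+)$, and the same holds for $\alpha(w)$.

\medskip
(b) The geodesic flow corresponds to $y(\theta)=-\sin\theta$. By Lemma \ref{lem:C1},
$$\dot\alpha(w)=2\int_0^{2\pi}\sin^2\theta\,\mathrm d\beta(\theta)\in C .$$
Suppose that $s\in C^*$ vanishes on $\dot\alpha(w)$. The measure $s\circ\beta$ is non-negative and has no atoms, so it is zero. In particular $s$ vanishes on the elements $\beta_+=\beta([0,\pi])$ and $\beta_-=\beta([\pi,2\pi])$ of $C$. By Lemma \ref{lem:cone}(2) it vanishes on $[\g,\beta_\pm]$.

Integrating \eqref{eq:dF} over $[0,\pi]$ gives $2F(0)=\beta_+-\beta_-$. Hence $s$ vanishes on $[\g,F(0)]$. But $F(0)$ is conjugate to $h_0$, and $[\g,h_0]$ contains $Z>0$ by \eqref{eq:grading}. So $s=0$, which proves that $\dot\alpha(w)>0$.

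\medskip
(c) Let $\theta<\theta'<\theta+\pi$, and normalize so that $\xi_w(\theta)=0$ and $\xi_w(\theta+\pi)=\infty$. Then $F(\theta)=h_0$, while $F(\theta')$ is negative at $0$ and positive at $\infty$. By \eqref{eq:grading} and Lemma \ref{lem:cone}(1) we get $[F(\theta'),F(\theta)]>0$. Exchanging the roles of $\theta$ and $\theta'$, we see that $\sin(\theta'-\theta)[F(\theta'),F(\theta)]>0$ whenever $\theta'-\theta\notin\pi\mathbb Z$. Since $\alpha(Jw)=-\int_0^{2\pi}\cos\theta\,F(\theta)\,\mathrm d\theta$,
$$[\alpha(Jw),\alpha(w)]=\frac12\int_0^{2\pi}\!\!\int_0^{2\pi}\sin(\theta'-\theta)\,[F(\theta'),F(\theta)]\,\mathrm d\theta\,\mathrm d\theta'>0 .$$

\medskip
(d) Normalize so that $\xi_w(0)=\infty$ and $\xi_w(\pi)=0$, and let $s\in C^*\setminus\cF_\infty$. For $0<\theta_1<\theta_2\leq2\pi$ set
$$f(\theta_1,\theta_2)=s\big(h(\xi_w(\theta_1),\xi_w(\theta_2))\big).$$
By \eqref{eq:translation} and antisymmetry, this continuous function is non-increasing in $\theta_1$ and non-decreasing in $\theta_2$.

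As $\theta_1\to0$, the element $-\xi_w(\theta_1)$ lies in $A^+$, and its inverse tends to $0$ by (F3). So for every $M>0$ we eventually have $-\xi_w(\theta_1)-Me\in A^+$. Then $f(\theta_1,2\pi)\geq s(h_0)+Ms(e,0,0)$ by \eqref{eq:translation}. By Lemma \ref{lem:cone}(3), $f(\theta_1,2\pi)\to+\infty$.

Let $\phi_t$ be the flow of $-\sin\theta\,\partial_\theta$. We have
$$s(\alpha(w_t))=2\int_0^\pi\sin\theta\ f\big(\phi_t(\theta),\phi_t(\theta+\pi)\big)\,\mathrm d\theta .$$
For $0<\theta<\pi$, as $t\to+\infty$, the point $\phi_t(\theta)$ decreases to $0$ and $\phi_t(\theta+\pi)$ increases to $2\pi$. The integrand therefore increases to $+\infty$, and we conclude by monotone convergence.
\end{proof}

\subsection{The fibration defined by an adapted form.}

Together with Proposition \ref{prop:adapted}, the following statement proves Theorem \ref{thm:curve}.

\begin{prop}\label{prop:fibration}
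Let $\alpha$ be adapted to $\xi$, let $u(x)=\alpha(T_x\HH)$, and fix $o\in\HH$.
\begin{enumerate}
\item The map $u$ is a fitting immersion into $\Gr_2^{\max}(\g)$, and the geodesic flow is a fitting flow for it.
\item The fibers $\Pi(u(x))$ form a partition of $\cD_\xi$, and they meet $\X$ in symplectic submanifolds.
\item There is a homeomorphism $\HH\times\Pi(u(o))\to\cD_\xi$ that sends $(x,[s])$ to a point of $\Pi(u(x))$ in the $G$-orbit of $[s]$. If $\alpha$ is analytic, so are this map and its inverse.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (a), applied to $w$ and $-w$, the element $\alpha(w)$ is regular. So $u(x)$ is a regular pencil with boundary loop $w\mapsto\xi((-w)^+)$. This loop is a maximal curve, hence $u(x)$ is maximal. The map $\mathrm du(w)$ sends $\alpha(w)$ to the class of $\dot\alpha(w)>0$, so $u$ is a fitting immersion. Integrating (b) gives $\alpha(w_t)-\alpha(w)>0$ for $t>0$, so the geodesic flow is fitting.

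\medskip
(2) Any two distinct points $x,y$ are joined by a geodesic. By the last inequality $u(x)+u(y)$ contains some $X>0$, so the two fibers are disjoint.

If $0\neq s\in\cF_{\xi(\zeta)}$ and $w\in T^1_x\HH$ points to $\zeta$, then $s(\alpha(w))<0$ by (a). Hence every fiber lies in $\cD_\xi$. Conversely let $s\in C^*$ with $[s]\in\cD_\xi$. By (b), (d) and compactness of $T_o^1\HH$, there is $R>0$ such that $s(\alpha(w_R))>0$ for all $w\in T^1_o\HH$. The real $1$-form $s\circ\alpha$ is then positive on the outer normals of the disk of radius $R$ about $o$. So it vanishes at some point $x$ of this disk, and $[s]\in\Pi(u(x))$.

Inside $\X$ the fiber is defined by two functions whose Poisson bracket never vanishes, by (c). It is therefore a symplectic submanifold.

\medskip
(3) We use the connection symplectically orthogonal to the fibers, written so that it applies to all orbits at once. Let $\nabla$ be the Levi-Civita connection of $\HH$. For $w\in T_x\HH$ and $[s]\in\PP(C^*)$, the form $s([\cdot,\cdot])$ is non-degenerate on $u(x)$ by (c). So there is a unique $Y=Y(w,[s])\in u(x)$ such that
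$$s([Y,\alpha(v)])=s\big((\nabla_w\alpha)(v)\big)\qquad\text{for all }v\in T_x\HH .$$
It is a rational function of $[s]$ without poles on $\PP(C^*)$, whose coefficients are continuous in $w$.

Along a geodesic segment $x(t)$, consider the differential equation
$$\dot s=-s\big([Y(\dot x,[s]),\,\cdot\,]\big).$$
It moves $s$ by the coadjoint action. So $[s]$ stays in its $G$-orbit, inside the compact set $\PP(C^*)$, and solutions exist along the whole segment. If $v(t)$ is parallel then $s(\alpha(v))$ is constant, by the choice of $Y$. Hence the equation carries fibers to fibers.

Transport along the segment from $o$ to $x$ gives the required map. Its inverse first finds the point $x$ with $[s]\in\Pi(u(x))$ and then transports back to $o$. By (b), $x$ is a non-degenerate zero of $s\circ\alpha$. So it depends continuously on $[s]$, and analytically when $\alpha$ is analytic. The same is true of the solutions of the differential equation as functions of $(x,[s])$.
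\end{proof}

\subsection{Analytic fitting immersions.}

\begin{prop}\label{prop:analytic}
Let $\rho:\Gamma\to G$ be maximal, and fix any hyperbolic metric on $S$. There is a $\rho$-equivariant real analytic form adapted to the boundary curve $\xi$ of $\rho$.
\end{prop}

\begin{proof}
Equivariant forms are the sections of $T^*S\otimes\g_\rho$, where $\g_\rho$ is the flat bundle defined by $\Ad\circ\rho$. By Theorem \ref{thm:BIW} and Proposition \ref{prop:adapted}, $\alpha_\xi$ is such a section, of class $C^1$. As a consequence of \cite{Gra58}, the analytic sections of a real analytic vector bundle over a compact manifold are dense in the $C^1$ topology.

Conditions (a), (b) and (c) are open, and $T^1S$ is compact. So they hold for an analytic section $\alpha$ that is $C^1$-close enough to $\alpha_\xi$. For the same reason we may require that $\dot\alpha-\frac12\dot\alpha_\xi>0$ on $T^1\HH$. Integrating this along geodesics shows that $\alpha$ inherits (d) from $\alpha_\xi$.
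\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bundles}]
Apply Proposition \ref{prop:fibration} to this form. The projection $\cD_\xi\to\HH$ is equivariant, and the trivialization restricts to the orbits $\X$ and $\PP(V)$. It remains to take the quotient by $\Gamma$. The fiber in $\X$ is contractible, since its product with $\HH$ is $\X$.
\end{proof}

\section{Fibrations and the Toledo invariant.}\label{sec:converse}

In this section $S$ is oriented and carries a hyperbolic metric, $\rho:\Gamma\to G$ is any representation, and $u:\widetilde S\to\Gr_2^{\max}(\g)$ is continuous and $\rho$-equivariant. The planes $u(x)$ form a rank two bundle $E\to S$. We compare its Euler class $\eu(E)$ first with $\Tol(\rho)$ and then with $\eu(TS)$. This is in the spirit of the rank two argument of \cite{CTT19}.

We will use the following standard fact. If there is a fiber-preserving map $B\to B'$ between oriented circle bundles over the same base, of degree $d$ on the fibers, then $\eu(B')=d\,\eu(B)$.

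\subsection{Two Euler class computations.}

\begin{lem}\label{lem:toledo}
The bundle $E$ is canonically oriented, and $\Tol(\rho)=c_G\int_S\eu(E)$ for a constant $c_G$ that depends only on $\g$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the square of the canonical bundle of $\X$. Its curvature is a non-zero multiple of the K\"ahler form. So $\Tol(\rho)$ is a fixed multiple of the degree of $f^*\Lambda$ on $S$, for any equivariant continuous map $f:\widetilde S\to\X$.

By (F5), $\X\times\cL=G/K_0$, and $K_0$ acts trivially on the fiber of $\Lambda$ at the base point. Hence there is a $G$-equivariant map $\delta:\X\times\cL\to\Sph\Lambda$ over $\X$. The loop $c_0$ is the orbit $\exp(tZ)\cdot0=\tan(t)\,e$, and $\exp(tZ)$ rotates the fiber of $\Lambda$ at constant non-zero speed. So $\delta(s_0,c_0(\cdot))$ has degree $m\neq0$. In particular $c_0$ is not freely homotopic to its reverse. The orientation in Definition \ref{defn:maximal} is therefore unique, and it orients $E$.

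Lemma \ref{lem:selection}, applied over the compact manifold $\Sph E$, gives an equivariant continuous choice of points $p(x,[q])\in U(q)$ for $[q]\in\Sph u(x)$. The map $(x,[q])\mapsto\delta(f(x),p(x,[q]))$ descends to a map $\Sph E\to\Sph f^*\Lambda$ of degree $m$ on the fibers. So $\eu(f^*\Lambda)=m\,\eu(E)$.
\end{proof}

For $s\in\g^*$ let $\sigma_s$ be the section $y\mapsto s|_{u(y)}$ of the pullback of $E^*$ to $\widetilde S$.

\begin{lem}\label{lem:index}
Let $\cO\subset\PP(C^*)$ be a $G$-orbit that is transverse to all the subspaces $\PP(u(x)^\circ)$, and suppose that $u$ has locally disjoint fibers in $\cO$.
\begin{enumerate}
\item If $[s]\in\cO\cap\Pi(u(x))$, then $x$ is an isolated zero of $\sigma_s$, of index $\pm1$.
\item Let $M$ be a connected manifold with a continuous map to
$$\{(x,[s])\mid[s]\in\cO\cap\Pi(u(x))\}/\Gamma,$$
and let $\pi:M\to S$ be the induced map. Then $\pi^*\eu(E)=\pm\pi^*\eu(TS)$.
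\end{enumerate}
\end{lem}

\begin{proof}
(1) By transversality there is a smooth family $s_t\in C^*$, for $t$ near $0\in\R^2$, that passes through $s$ at $t=0$, satisfies $[s_t]\in\cO$, and is such that $t\mapsto s_t|_{u(x)}$ is a local diffeomorphism. In a continuous local frame of $E$, write $\mu(y,t)=s_t|_{u(y)}\in\R^2$. This map is smooth in $t$, and $\mu$ and $\partial_t\mu$ are continuous.

The implicit function theorem gives a continuous map $\tau$ near $x$ with $\tau(x)=0$ and $\mu(y,\tau(y))=0$. Since the fibers are locally disjoint in $\cO$, the map $\tau$ is injective near $x$. So it has local degree $\pm1$. Finally
$$\sigma_s(y)=\mu(y,0)=-\Big(\int_0^1\partial_t\mu(y,\lambda\tau(y))\,\mathrm d\lambda\Big)\tau(y),$$
and the matrix in parentheses is continuous and invertible near $x$. This proves (1).

\medskip
(2) By cocompactness there is $\epsilon>0$ such that the fibers over $x$ and $y$ are disjoint in $\cO$ whenever $0<d(x,y)\leq\epsilon$. Give $E^*$ a smooth structure and a connection. Suppose that a point of $M$ maps to the class of $(x,[s])$, with $s\in C^*$, and let $w\in T^1_x\widetilde S$. Transport the non-zero vector $\sigma_s(\exp_x\epsilon w)$ back to $x$ along the geodesic. Its ray defines a continuous map $\pi^*T^1S\to\pi^*\Sph E^*$. By (1) this map has degree $\pm1$ on the fibers, and the sign is constant because $M$ is connected.
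\end{proof}

\subsection{Proof of the characterization.}

For condition (iv) we need the topology of the bases. It is known, see \cite{ADL,Dav23}, and we recall the argument.

\begin{lem}\label{lem:base}
Over the open set of pencils of quadrics on $\R^{2n}$ with no degenerate non-zero element, the bases are transverse intersections and form a fiber bundle. For $n\geq3$ each base is connected and has finite fundamental group.
\end{lem}

\begin{proof}
For $v\neq0$ and $q\neq0$ in such a pencil we have $q(v,\cdot)\neq0$. This gives transversality, and Ehresmann's theorem gives the bundle.

To find the fiber we may perturb a basis $q_1,q_2$ so that $q_1^{-1}q_2$ has simple eigenvalues. None of them is real. The eigenvectors then provide complex coordinates in which $q_1=\operatorname{Re}\sum z_j^2$ and $q_2=\operatorname{Re}\sum\lambda_jz_j^2$, with $\operatorname{Im}\lambda_j>0$. Moving all the $\lambda_j$ to $i$ in the upper half-plane keeps us in the open set. The base becomes $\{\sum z_j^2=0\}/\R^*$. This is the quotient by $\pm1$ of the manifold of orthonormal pairs in $\R^n$, which is $\SO(n)/\SO(n-2)$ for $n\geq3$.
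\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Sp} and \ref{thm:tube}]
By Propositions \ref{prop:analytic} and \ref{prop:fibration}, (i) implies (ii). Fitting immersions are locally fitting, so (ii) implies (iii) and (iv).

Assume (iii). Choose an equivariant continuous map $f:\widetilde S\to\X$. By Lemma \ref{lem:retraction}, we can apply Lemma \ref{lem:index} to $\cO=\X$, $M=S$ and the map $x\mapsto(x,r(u(x),f(x)))$. We get $\eu(E)=\pm\eu(TS)$.

Assume instead (iv), with $n\geq3$. Regular quadrics have signature $(n,n)$. So by Lemma \ref{lem:base} the bases form a bundle $\pi:M\to S$ whose fiber is connected and has vanishing first rational cohomology. By the Serre exact sequence, $\pi^*$ is injective on $H^2(S;\mathbb Q)$. Lemma \ref{lem:index} with $\cO=\PP(V)$ again gives $\eu(E)=\pm\eu(TS)$.

In both cases $|\Tol(\rho)|=|c_G\,\chi(S)|$ by Lemma \ref{lem:toledo}. A maximal representation $\rho_0$ into the adjoint group satisfies (iii), so the same formula holds for $\rho_0$. Thus $|\Tol(\rho)|=\Tol(\rho_0)$, and $\rho$ is maximal for one of the two orientations of $S$.
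\end{proof}

\subsection{The fibered domain.}

The use of the Hilbert metric below follows \cite[Proposition 5.5]{Dav24}. The index from Lemma \ref{lem:index} and a properness argument take the place of the fitting flow.

\begin{proof}[Proof of Theorem \ref{thm:global}]
By Theorem \ref{thm:tube} we can orient $S$ so that $\rho$ is maximal. Consider
$$N=\{(x,[s])\mid[s]\in\Pi(u(x))\},$$
and let $\ev:N\to\PP(C^*)$ be the second projection. The group $\Gamma$ acts properly and cocompactly on $N$. Choose $\epsilon>0$ such that $\ev$ is injective over every ball of radius $\epsilon$ in $\widetilde S$.

\medskip
We first show that $\ev$ is open. For $[s]\in\Pi(u(x))$, the point $x$ is the only zero of $\sigma_s$ in $B(x,\epsilon)$. Its index is therefore constant as $[s]$ ranges over the convex set $\Pi(u(x))$. This set meets $\X$, so the index is $\pm1$ by Lemmas \ref{lem:retraction} and \ref{lem:index}. Hence $\sigma_{s'}$ has a zero close to $x$ for all $s'$ close to $s$, as required.

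\medskip
Next we show that $\ev$ is injective. Let $\mathcal B$ be the interior of $\PP(C^*)$. Its Hilbert metric is $G$-invariant and dominates a multiple of any Riemannian metric on $\PP(\g^*)$. The union of the fibers over $\overline B(x,\epsilon/2)$ is compact, and it is contained in the union of the fibers over $B(x,\epsilon)$, which is open in $\PP(C^*)$. By cocompactness there is thus $\eta>0$ such that each point of $\ev^{-1}(\mathcal B)$ has a neighborhood mapped homeomorphically onto the Hilbert ball of radius $\eta$ about its image.

It follows that $\ev^{-1}(\mathcal B)\to\mathcal B$ is a covering. The space $\ev^{-1}(\mathcal B)$ is connected, since over $\widetilde S$ it has convex fibers and, by Lemma \ref{lem:retraction}, a continuous section. So this covering is a homeomorphism. As $\ev$ is open and $\mathcal B$ is dense, $\ev$ is injective on all of $N$. Consequently $\Gamma$ acts properly and cocompactly on the open set $\cD=\ev(N)$.

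\medskip
Suppose that $\cD$ meets $\PP(\cF_{\xi(\zeta)})$ for some $\zeta$. The set of such $\zeta$ is open and $\Gamma$-invariant, so it is the whole circle. Take $1\neq\gamma\in\Gamma$, with attracting and repelling points $\gamma^\pm$, and choose $s^\pm\in\cF_{\xi(\gamma^\pm)}$ with $[s^\pm]\in\cD$.

In a chart where $\xi(\gamma^-)=0$ and $\xi(\gamma^+)=\infty$, the element $\rho(\gamma)$ acts as a linear map $L$ preserving $A^+$. The curve $\xi$ contains a point $a\in A^+$, and $L^{-k}a\to0$ by equivariance and continuity. Hence $L^{-k}\to0$. Writing $s^-(X)=\lambda(X(0))$, we get
$$(\rho(\gamma)^ks^-)(X)=\lambda(L^{-k}X(0))\longrightarrow0 .$$
In the same way $\rho(\gamma)^{-k}s^+\to0$. So the elements $s_k=s^-+\rho(\gamma)^{-k}s^+$ of $C^*$ satisfy $s_k\to s^-$ and $\rho(\gamma)^ks_k\to s^+$. This contradicts the properness of the action on $\cD$.

Therefore $\cD\subset\cD_\xi$. By Proposition \ref{prop:fibration}, the space $\cD_\xi/\Gamma$ is connected and Hausdorff. Its subset $\cD/\Gamma$ is non-empty, open and compact, so $\cD=\cD_\xi$.
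\end{proof}

\end{document}
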